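\documentclass[10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Short Proof of the Variance Asymptotics for the Nodal Number
in the Two-Energy Planar Berry Random Wave Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Smutek's theorem on the variance of the number of
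common zeros of two independent planar Berry Random Waves with wave-numbers
$k\le K$. The Wiener chaos projections and the two-point function are both read
off from one smooth function on $\R^6$, the density of zeros of the shifted
field. The leading constant comes from five coefficients of a single quartic
polynomial. The argument has no case distinctions and gives an error $O(K^2)$
uniformly in $2\le k\le K$. We also recover the domination of the 4th chaos and
the quantitative Central Limit Theorem in the 1-Wasserstein distance.
\end{abstract}

\section{Introduction}

This paper concerns the number of points at which the nodal lines of two
independent planar random waves cross. The real \textit{Berry Random Wave}
\cite{Ber77,Ber02} with wave-number $k>0$ is the smooth centred Gaussian field
$b_k$ on $\R^2$ with covariance
\begin{equation}\label{e.cov}
\E\, b_k(x)b_k(y)=J_0(k|x-y|)=\int_{S^1}e^{ik(x-y)\cdot\omega}\,\frac{d\omega}{2\pi}.
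\end{equation}
It satisfies $\triangle b_k=-k^2b_k$ almost surely. Given independent waves
$b_k,\hat b_K$ and a domain $\D$, the \textit{nodal number} is
\[
\N(\D):=\big|\{x\in\D: b_k(x)=\hat b_K(x)=0\}\big| .
\]
For $k=K$, its variance was predicted by Berry \cite{Ber02} and established,
together with a Central Limit Theorem (CLT), by Nourdin, Peccati and Rossi
\cite{NPR19}. Smutek \cite{Smu24} extended these results to distinct
wave-numbers. We reprove the following statements from \cite{Smu24}.

\begin{enumerate}
\item \textbf{(Mean and variance asymptotics)} The mean is $\area(\D)kK/4\pi$,
and the variance is asymptotic to
\[
\area(\D)\cdot\frac{r^{log}+36r+r^2+50r^{exp}}{512\pi^3}\cdot K^2\ln K,
\]
where $r^{log},r,r^{exp}$ describe the relative growth of $k$ and $K$. This is
Theorem \ref{t.var}, the main result.
\item \textbf{(Domination of the 4th chaos)} All other chaotic projections
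together have variance $O(K^2)$. See Lemma \ref{l.dom} and Theorem \ref{t.clt}.
\item \textbf{(Central Limit Theorems)} The standardised nodal number is within
$O((\ln k)^{-1/2})$ of a Gaussian in the 1-Wasserstein distance
(Theorem \ref{t.clt}). The convergence holds jointly for finitely many domains
(Corollary \ref{c.multi}).
\end{enumerate}

The proof rests on three observations. First, the chaos kernels of $\N(\D)$ are
the Taylor coefficients of the expected number of zeros of a shifted field.
Second, the same coefficients give the Taylor expansion of the two-point
function in the covariance matrix, so the whole tail of the chaos expansion is
one Taylor remainder. Third, at distances beyond a wavelength, two points are
correlated to leading order only through the plane waves travelling along the
line that joins them. The 4th coefficient is therefore needed only when the two
gradients are parallel, where it is elementary.

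\subsection{Notation}

\begin{enumerate}[label=\textbf{N.\arabic*}]
\item A \textit{domain} is a convex compact subset of $\R^2$ with non-empty
interior. We assume $2\le k\le K$ throughout, and write $f=b_k$, $g=\hat b_K$,
$\N=\N(\D)$.
\item Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le cB$ for a numerical constant
$c$. In $O_{\D}(B)$ the constant may depend on $\D$. Constants never depend on
$k$ or $K$.
\item $Y[l]$ is the projection of $Y$ on the $l$-th Wiener chaos, $Z$ is a
standard Gaussian variable, and $W_1$ is the 1-Wasserstein distance.
\item For a matrix, $\|\cdot\|$ is the operator norm and ${}^*$ the conjugate
transpose. For $m\in\mathbb N^4$ we write $m!=\prod_j m_j!$ and
$\zeta^m=\prod_j\zeta_j^{m_j}$.
\end{enumerate}

\subsection{Outline of the Paper}

Section \ref{s.results} states the results, and Section \ref{s.related}
compares the method with earlier work. Section \ref{s.prelim} states the
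standard tools we use and bounds the two-point function. Section \ref{s.chaos}
identifies the chaotic projections, and Section \ref{s.dom} bounds all of them
except the 4th. The variance is computed in Section \ref{s.var}, and the CLTs
are proved in Section \ref{s.clt}.

\section{Results}\label{s.results}

\subsection{Parameters}

For a sequence $2\le k_n\le K_n$ with $k_n\to\infty$ we set, as in \cite{Smu24}
and whenever the limits exist,
\begin{equation}\label{e.par}
r^{log}:=\lim_n\frac{\ln k_n}{\ln K_n},\qquad
r:=\lim_n\frac{k_n}{K_n},\qquad
r^{exp}:=1-\lim_n\frac{\ln(1+K_n-k_n)}{\ln K_n}.
\end{equation}
All three lie in $[0,1]$. We work with the non-asymptotic constant
\begin{equation}\label{e.C}
C(k,K):=\frac1{512\pi^3}\left(\frac{\ln k}{\ln K}+36\,\frac kK+\frac{k^2}{K^2}
+50\Big(1-\frac{\ln(1+K-k)}{\ln K}\Big)\right).
\end{equation}
Note that $C(k,K)\ln K\ge(\ln k)/512\pi^3$.

\subsection{Scaling result}

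\begin{theorem}\label{t.var}
For every domain $\D$ and all $2\le k\le K$,
\begin{equation}\label{e.main}
\E\N=\frac{\area(\D)}{4\pi}\,kK,\qquad
\Var\N=\area(\D)\,C(k,K)\,K^2\ln K+O_{\D}(K^2).
\end{equation}
The variance formula also holds for $\N[4]$. In particular, along any sequence
for which the limits \eqref{e.par} exist and $r^{log}>0$,
\begin{equation}\label{e.lim}
\frac{\Var\N}{\area(\D)\,C_\infty\,K_n^2\ln K_n}\longrightarrow1,
\qquad C_\infty:=\frac{r^{log}+36r+r^2+50r^{exp}}{512\pi^3}.
\end{equation}
\end{theorem}

The mean and the limit \eqref{e.lim} make up \cite[Theorem 2.1]{Smu24}.

\subsection{Distributional results}

By Theorem \ref{t.var}, $\Var\N[4]>0$ for large $k$, and
\[
\varepsilon:=\frac{K\diam(\D)}{\sqrt{\Var\N[4]}}
=O_{\D}\big((\ln k)^{-1/2}\big)\qquad\text{as }k\to\infty.
\]

\begin{theorem}\label{t.clt}
There is a numerical constant $L$ with the following property. Whenever
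$\Var\N[4]>0$, the variables $Y=(\N-\E\N)/\sqrt{\Var\N}$ and
$Y_4=\N[4]/\sqrt{\Var\N[4]}$ satisfy
\begin{gather*}
\|Y-Y_4\|_{L^2}\le L\varepsilon,\qquad
\Corr(\N,\N[4])\ge\frac1{1+L\varepsilon},\\
W_1(Y_4,Z)\le L\min(\varepsilon,\varepsilon^2),\qquad W_1(Y,Z)\le L\varepsilon .
\end{gather*}
\end{theorem}

\begin{remark}
The bounds in \cite[Theorem 2.2]{Smu24} have $\gamma_n/\sqrt{\ln K_n}$ in place
of $\varepsilon$, where $\gamma_n=\delta_n(1+\delta_n)(1+\diam(\D)^2)$ and
$\delta_n^2=K_n^2\ln K_n/\Var\N[4]$. They follow from Theorem \ref{t.clt},
because $\varepsilon=\diam(\D)\,\delta_n/\sqrt{\ln K_n}\le\gamma_n/\sqrt{\ln K_n}$.
\end{remark}

\begin{corollary}\label{c.multi}
Let $\D_1,\dots,\D_m$ be domains. As $k\to\infty$, with $K\ge k$ arbitrary, the
vector
\[
\left(\frac{\N(\D_i)-\E\N(\D_i)}{\sqrt{C(k,K)K^2\ln K}}\right)_{1\le i\le m}
\]
converges in law to a centred Gaussian vector with covariances
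$\area(\D_i\cap\D_j)$.
\end{corollary}

The multivariate rates, the white noise limit and the reduction principle of
\cite{Smu24} are not treated here.

\section{Related Results and Methods}\label{s.related}

\begin{enumerate}
\item \textit{(The two-energy model)} The only earlier proof of \eqref{e.lim}
that we know is the one in \cite{Smu24}. It obtains the chaos expansion through
a regularisation of $\N$, and bounds its tail by the method of singular and
non-singular cells of \cite{ORW08,DNPR19,NPR19}. The 22 terms of the 4th chaos
are then split into two nodal lengths, whose variance is taken from
\cite{NPR19}, and a cross term. The latter requires a $10\times10$ covariance
matrix and separate arguments for $r=0$ and $r>0$. None of these steps is used
below.

\item \textit{(Equal energies)} From \cite{NPR19} we take the use of Green's
identity for the 2nd chaos, the reduction to a radial integral, and the route to
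the CLT through contractions. The multivariate CLT for $k=K$ is due to Peccati
and Vidotto \cite{PV20}. Expanding the two-point function at large distances
goes back to Berry \cite{Ber02} and, on the sphere, to Wigman \cite{Wig10}.

\item \textit{(Coordinate-free chaos expansions)} The closest work in method is
that of Gass \cite{Gas25}, which covers intersections of random waves of a
common energy. Gass treats chaos coefficients as multilinear forms, tests them
on the range of the spectral measure, and gives a general variance bound for the
tail of the expansion. Sections \ref{s.dom} and \ref{s.var} share this point of
view. Stecconi and Todino \cite{ST25,ST26} simplify the chaos expansion of nodal
hypersurfaces and combine it with the Kac--Rice formula.

\item \textit{(Gaussian identities)} Recovering chaos kernels from shifted
expectations is a form of Stroock's formula \cite{Str87}; see \cite{MM25} for a
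related approach to cluster counts. Identity \eqref{e.plackett} is Plackett's
\cite{Pla54}.
\end{enumerate}

Our contribution is to combine these ideas uniformly in the two wave-numbers,
and to compute the constant through \eqref{e.diag} and \eqref{e.quartic}.

\section{Preliminaries}\label{s.prelim}

\subsection{The covariance functions}

Define the normalised jet and its covariance matrix by
\[
X(x):=\Big(f(x),\ \tfrac{\sqrt2}{k}\nabla f(x),\ g(x),\ \tfrac{\sqrt2}{K}\nabla g(x)\Big)\in\R^6,
\qquad R(x-y):=\E\,X(x)X(y)^{T}.
\]
Differentiating \eqref{e.cov} shows that $R(z)$ is block diagonal with blocks
$\Gamma(kz)$ and $\Gamma(Kz)$, where
\[
\Gamma(z)=\int_{S^1}e^{iz\cdot\omega}\,a_\omega a_\omega^*\,\frac{d\omega}{2\pi},
\qquad a_\omega:=(1,\,i\sqrt2\,\omega)^T\in\mathbb C^3 .
\]
In particular $R(0)=I$, so each $X(x)$ is a standard Gaussian vector.

For a unit vector $e$ and $s\ge1$ we have the stationary phase expansion
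\begin{equation}\label{e.phase}
\Gamma(se)=\lambda(s)\,a_ea_e^*+\overline{\lambda(s)}\,a_{-e}a_{-e}^*+O(s^{-3/2}),
\qquad\lambda(s):=\frac{e^{i(s-\pi/4)}}{\sqrt{2\pi s}} .
\end{equation}
Indeed, the entries of $a_\omega a_\omega^*$ are trigonometric polynomials of
degree at most $2$ in the angle $\theta$ from $e$ to $\omega$. For each monomial,
the classical Bessel asymptotics \cite[10.17.3]{DLMF} give
\[
\int_0^{2\pi}e^{is\cos\theta}e^{in\theta}\frac{d\theta}{2\pi}=i^nJ_n(s)
=\lambda(s)+(-1)^n\overline{\lambda(s)}+O(s^{-3/2}).
\]
Since $K\ge k$ and the entries of $R$ are bounded by $1$, it follows that
\begin{equation}\label{e.decay}
\|R(z)\|\lesssim\min\big(1,(k|z|)^{-1/2}\big).
\end{equation}

\subsection{Kac--Rice formulas}

We use \cite[Theorems 6.2, 6.3 and Proposition 6.5]{AW09} in the following form.
Let $F:\R^2\to\R^2$ be a smooth Gaussian field, not necessarily centred, such
that each $F(x)$ has identity covariance. Let $N$ be its number of zeros in
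$\D$. Then
\begin{equation}\label{e.KR1}
\E N=\int_{\D}p_{F(x)}(0)\,\E\big[|\det F'(x)|\ \big|\ F(x)=0\big]\,dx,
\end{equation}
where $p$ denotes a probability density. If $(F(x),F(y))$ is non-degenerate for
$x\ne y$, then $\E N(N-1)$ is the integral over $\D\times\D$ of
\begin{equation}\label{e.KR2}
p_{F(x),F(y)}(0,0)\,\E\big[|\det F'(x)\det F'(y)|\ \big|\ F(x)=F(y)=0\big].
\end{equation}
Both formulas apply to $F=(f,g)$, since $|J_0(s)|<1$ for $s>0$. In this case we
denote \eqref{e.KR2} by $(kK)^2\rho(x-y)$.

\begin{lemma}\label{l.near}
For $z\neq0$ we have $\rho(z)\lesssim1+(k|z|)^{-1}$. In particular
$\E\N^2<\infty$.
\end{lemma}

\begin{proof}
Write $z=te$ with $t=|z|$, and let $\partial_1,\partial_2$ be the derivatives
along $e$ and $e^\perp$. Let $\widehat\E$ denote expectation conditional on
$F(0)=F(z)=0$. Under this conditioning $f$ and $g$ remain independent and
centred, and variances do not increase. For $x\in\{0,z\}$, Taylor's formula gives
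\[
\widehat\E(\partial_1f(x))^2
\le\E\Big(\partial_1f(x)-\frac{f(z)-f(0)}t\Big)^2
\le t^2\,\E(\partial_1^2f(0))^2\le k^4t^2 .
\]
Hence $\widehat\E(\partial_1f(x))^2\le k^2\min(1,kt)^2$ and
$\widehat\E(\partial_2f(x))^2\le k^2$. The same bounds hold for $g$, with $K$ in
place of $k$. Since $\det F'=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$
and $k\le K$,
\[
\widehat\E(\det F'(x))^2\lesssim(kK)^2\min(1,Kt)^2 .
\]
Next, $1-J_0(s)^2\gtrsim\min(1,s)^2$, so that
\[
p_{F(0),F(z)}(0,0)=\frac{(2\pi)^{-2}}{\sqrt{(1-J_0(kt)^2)(1-J_0(Kt)^2)}}
\lesssim\frac1{\min(1,kt)\min(1,Kt)} .
\]
By the Cauchy--Schwarz inequality,
$\rho(z)\lesssim\min(1,Kt)/\min(1,kt)\le1+(kt)^{-1}$. This bound is locally
integrable in the plane, and $\E\N<\infty$ by \eqref{e.KR1}.
\end{proof}

\subsection{Wiener chaos and the Fourth Moment Theorem}

Let $I_1$ be an isometry from a Hilbert space $\mathfrak H$ onto the Gaussian
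space spanned by $f$ and $g$, and write $X_i(x)=I_1(\phi_i(x))$. Then
$\langle\phi_i(x),\phi_j(y)\rangle=R_{ij}(x-y)$. We use the following standard
facts.

\begin{enumerate}[label=(\roman*)]
\item Every square-integrable functional of $(f,g)$ has an orthogonal expansion
$Y=\sum_{l\ge0}Y[l]$. Here $Y[l]=I_l(h_l)$ for a symmetric
$h_l\in\mathfrak H^{\otimes l}$, and
$\E\,I_l(h_l)I_l(h_l')=l!\,\langle h_l,h_l'\rangle$ \cite[Chapter 2]{NP12}.

\item For $h\in\mathfrak H$, the variable
$\mathcal E(h):=\exp(I_1(h)-\|h\|^2/2)$ equals $\sum_lI_l(h^{\otimes l})/l!$.
Thus $\E[Y\mathcal E(h)]=\sum_l\langle h_l,h^{\otimes l}\rangle$. Under
$\mathcal E(h)\,d\mathbb P$, the process $I_1$ is Gaussian with unchanged
covariance, and $I_1(\phi)$ has mean $\langle\phi,h\rangle$. This is the
Cameron--Martin theorem; see \cite[Chapters 3 and 14]{Jan97}.

\item If $h$ is symmetric and $\Var I_4(h)=1$, then
$W_1(I_4(h),Z)\lesssim\max_{j=1,2,3}\|h\otimes_jh\|$. Here $\otimes_j$ is the
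contraction of $j$ pairs of variables \cite[Lemma 5.2.4 and Theorem 5.2.6]{NP12}.
\end{enumerate}

\section{Expectation and chaotic projections}\label{s.chaos}

Write points of $\R^6$ as $\xi=(u,p,v,q)$, with $u,v\in\R$ and $p,q\in\R^2$. Let
$\varphi$ be the standard Gaussian density on $\R^6$, and set
\[
\mu(d\xi):=\tfrac12|\det(p,q)|\,\delta_0(du)\,dp\,\delta_0(dv)\,dq,
\qquad \Phi(\xi):=\int\varphi(\eta-\xi)\,\mu(d\eta).
\]
The function $\Phi$ is smooth and even. With $G,G'$ independent standard
Gaussian vectors in $\R^2$,
\begin{equation}\label{e.Phi}
\Phi(u,p,v,q)=\frac1{4\pi}\,e^{-(u^2+v^2)/2}\,M(p,q),\qquad
M(p,q):=\E|\det(G+p,\,G'+q)| .
\end{equation}
Let $T_{i_1\dots i_l}:=\partial_{i_1}\cdots\partial_{i_l}\Phi(0)$, and let
$\Phi_l(\xi):=\frac1{l!}\sum T_{i_1\dots i_l}\xi_{i_1}\cdots\xi_{i_l}$ be the
Taylor term of degree $l$. For a $6\times6$ matrix $R$, put
\begin{equation}\label{e.B}
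B_l(R):=\frac1{l!}\sum_{i_1,\dots,i_l}\ \sum_{j_1,\dots,j_l}
T_{i_1\dots i_l}\,T_{j_1\dots j_l}\,R_{i_1j_1}\cdots R_{i_lj_l}.
\end{equation}
All these objects vanish for odd $l$, and none depends on $k$ or $K$.

\begin{lemma}\label{l.kernel}
For every $l\ge0$ we have $\N(\D)[l]=I_l(h_l)$, where
\begin{equation}\label{e.kernel}
h_l=\frac{kK}{l!}\int_{\D}\sum_{i_1,\dots,i_l}T_{i_1\dots i_l}\,
\phi_{i_1}(x)\otimes\dots\otimes\phi_{i_l}(x)\,dx .
\end{equation}
Consequently, for any two domains $\D,\D'$,
\begin{equation}\label{e.covl}
\E\big[\N(\D)[l]\,\N(\D')[l]\big]=(kK)^2\int_{\D\times\D'}B_l(R(x-y))\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $h_l$ denote the chaos kernels of $\N$, which exist by Lemma \ref{l.near}.
Fix $h\in\mathfrak H$ and put $\xi(x)=(\langle\phi_i(x),h\rangle)_{1\le i\le6}$,
a bounded function of $x$. Under $\mathcal E(th)\,d\mathbb P$, the vector $X(x)$
has density $\varphi(\,\cdot-t\xi(x))$. Applying \eqref{e.KR1} under this
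measure gives
\[
\sum_{l\ge0}t^l\langle h_l,h^{\otimes l}\rangle=\E[\N\,\mathcal E(th)]
=kK\int_{\D}\Phi(t\xi(x))\,dx,\qquad t\in\R .
\]
Comparing Taylor coefficients at $t=0$, we find that the two sides of
\eqref{e.kernel} have the same inner product with every $h^{\otimes l}$. Both
sides are symmetric, and the $h^{\otimes l}$ span a dense subspace of the
symmetric tensors. This proves \eqref{e.kernel}, and \eqref{e.covl} follows from
fact (i).
\end{proof}

The next lemma contains all that we need to know about the coefficients.

\begin{lemma}\label{l.coef}
Put $w=u^2+v^2$ and $s=|p|^2+|q|^2$. Then $\Phi_0=1/4\pi$ and
$\Phi_2=(s-2w)/16\pi$. If $p=\alpha e$ and $q=\beta e$ for a unit vector $e$,
so that $s=\alpha^2+\beta^2$, then
\begin{equation}\label{e.Phi4}
4\pi\,\Phi_4(u,\alpha e,v,\beta e)=\frac{w^2}8-\frac{ws}8-\frac{s^2}{64}.
\end{equation}
\end{lemma}

\begin{proof}
Take $p=\alpha e$ and $q=\beta e$, and use the frame $(e,e^\perp)$. The
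$e^\perp$-components of $G+p$ and $G'+q$ are independent standard Gaussians, in
which the determinant is linear. Integrating them out gives, with
$y=(\alpha,\beta)$,
\[
M(\alpha e,\beta e)=\sqrt{2/\pi}\;\E|G+y|
=\sqrt{2/\pi}\;e^{-s/2}\,\E\big[|G|\,e^{G\cdot y}\big].
\]
The moments of $|G|$ of orders $1,3,5$ are $\sqrt{\pi/2}$ times $1,3,15$. The
angular averages of $\cos^2$ and $\cos^4$ are $1/2$ and $3/8$. Hence
\begin{equation}\label{e.M}
M(\alpha e,\beta e)=e^{-s/2}\Big(1+\frac{3s}4+\frac{15s^2}{64}+O(s^3)\Big)
=1+\frac s4-\frac{s^2}{64}+O(s^3)\qquad(s\to0).
\end{equation}
Multiplying by $e^{-w/2}$ gives $\Phi_0$ and \eqref{e.Phi4}.

For general $p,q$, the function $M$ is unchanged when a row or a column of the
matrix $(p,q)$ changes sign, and when rows or columns are exchanged. Its
quadratic Taylor term is therefore a multiple of $s$. By \eqref{e.M} it equals
$s/4$, which gives $\Phi_2$.
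\end{proof}

\section{Domination of the 4th chaotic projection}\label{s.dom}

\begin{lemma}\label{l.dom}
For every domain $\D$ we have $\Var(\N-\N[4])\lesssim\diam(\D)^2K^2$.
\end{lemma}

\begin{proof}
The odd projections vanish. We first bound $\N[2]$, and then all the projections
of order at least $6$ at once.

\paragraph{Step 1.} By Lemmas \ref{l.kernel} and \ref{l.coef} and the identity
$I_2(\phi_i(x)^{\otimes2})=X_i(x)^2-1$,
\begin{align*}
\N[2]&=\frac{kK}{8\pi}\int_{\D}\Big(\frac{|\nabla f|^2}{k^2}-f^2
+\frac{|\nabla g|^2}{K^2}-g^2\Big)dx
=\frac{kK}{8\pi}\int_{\partial\D}\Big(\frac{f\,\partial_\nu f}{k^2}
+\frac{g\,\partial_\nu g}{K^2}\Big).
\end{align*}
The second equality is Green's identity, with $\nu$ the outer normal. At each
point, $\|f\,\partial_\nu f\|_{L^2}\le k$ and $\|g\,\partial_\nu g\|_{L^2}\le K$.
The perimeter of a convex set is at most $\pi$ times its diameter, so
$\|\N[2]\|_{L^2}\lesssim K\diam(\D)$.

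\paragraph{Step 2.} We expand the two-point function. For a real $6\times6$
matrix $R$ with $\|R\|<1$, let $\varphi_R(\xi,\eta)$ be the centred Gaussian
density on $\R^{12}$ with covariance
$\left(\begin{smallmatrix}I&R\\R^T&I\end{smallmatrix}\right)$. Set
\[
\Psi(R):=\iint\varphi_R(\xi,\eta)\,\mu(d\xi)\,\mu(d\eta).
\]
By \eqref{e.KR2}, $\rho(z)=\Psi(R(z))$ whenever $\|R(z)\|<1$. The derivatives of
$\varphi_R$ have Gaussian decay, locally uniformly in $R$. So $\Psi$ is smooth
and may be differentiated under the integral sign. Taking Fourier transforms in
$(\xi,\eta)$ shows that
\begin{equation}\label{e.plackett}
\frac{\partial\varphi_R}{\partial R_{ij}}
=\frac{\partial^2\varphi_R}{\partial\xi_i\,\partial\eta_j}.
\end{equation}
At $R=0$ the density is $\varphi(\xi)\varphi(\eta)$, and
$\int\partial_{i_1}\cdots\partial_{i_l}\varphi\,d\mu=(-1)^lT_{i_1\dots i_l}$.
Hence
\[
\frac{\partial^l\Psi}{\partial R_{i_1j_1}\cdots\partial R_{i_lj_l}}(0)
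=T_{i_1\dots i_l}\,T_{j_1\dots j_l}.
\]
In other words, the Taylor term of degree $l$ of $\Psi$ is $B_l$. By Taylor's
theorem,
\begin{equation}\label{e.taylor}
\Psi(R)=B_0+B_2(R)+B_4(R)+O(\|R\|^6),\qquad\|R\|\le\tfrac12 .
\end{equation}

\paragraph{Step 3.} Put $\Theta(z):=\rho(z)-B_0-B_2(R(z))-B_4(R(z))$. Subtracting
\eqref{e.covl} for $l=0,2,4$ from $\E\N^2=\E\N+\E\N(\N-1)$ gives
\begin{equation}\label{e.tail}
\sum_{l\ge6}\Var\N[l]=\E\N+(kK)^2\int_{\D\times\D}\Theta(x-y)\,dx\,dy .
\end{equation}
By \eqref{e.decay}, there is a numerical $s_0\geq1$ such that $\|R(z)\|\le1/2$
for $k|z|\ge s_0$. In that region, \eqref{e.taylor} gives
$|\Theta(z)|\lesssim(k|z|)^{-3}$. For $k|z|<s_0$, Lemma \ref{l.near} gives
$|\Theta(z)|\lesssim(k|z|)^{-1}$. Thus $\int_{\R^2}|\Theta|\lesssim k^{-2}$.
Since $\E\N=kK\area(\D)\Phi_0$, the right side of \eqref{e.tail} is
$O(\area(\D)K^2)$. Finally, $\area(\D)\le\diam(\D)^2$.
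\end{proof}

\section{Asymptotic variance}\label{s.var}

We compute the covariance for two domains, which takes no extra work and is
needed for Corollary \ref{c.multi}.

\begin{lemma}\label{l.four}
For any domains $\D,\D'$,
\[
\Cov\big(\N(\D)[4],\N(\D')[4]\big)
=\area(\D\cap\D')\,C(k,K)\,K^2\ln K+O_{\D,\D'}(K^2).
\]
\end{lemma}

\begin{proof}
Put $H(z):=(kK)^2B_4(R(z))$. By \eqref{e.decay},
$|H(z)|\lesssim K^2\min(k^2,|z|^{-2})$. We will use the following bound, obtained
by integrating by parts:
\begin{equation}\label{e.osc}
\Big|\int_a^be^{i\vartheta t}\frac{dt}t\Big|\le\frac2{|\vartheta|a},
\qquad0<a\le b,\quad\vartheta\in\R\setminus\{0\}.
\end{equation}

\paragraph{Step 1.} We first remove the dependence on the shape of the domains.
By \eqref{e.covl}, the covariance equals $\int A(z)H(z)\,dz$, where
$A(z)=\area(\D\cap(\D'+z))$. The function $A$ has compact support. Slicing the
convex set $\D'$ by lines parallel to $z$ shows that
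$|A(z)-A(0)|\le2\diam(\D')|z|$. So $A(z)-A(0)\mathbf 1_{\{|z|\le1\}}$ is
$O_{\D,\D'}(|z|)$ and compactly supported. The bound on $H$ now gives
\begin{equation}\label{e.annulus}
\Cov\big(\N(\D)[4],\N(\D')[4]\big)
=A(0)\int_{1/k\le|z|\le1}H(z)\,dz+O_{\D,\D'}(K^2).
\end{equation}

\paragraph{Step 2.} Next we pass to plane waves. Let $z=te$ with $t=|z|\ge1/k$.
Define four vectors in $\mathbb C^6$ and four numbers by
\begin{gather*}
\bv_1=(a_e,0),\quad\bv_2=(a_{-e},0),\quad\bv_3=(0,a_e),\quad\bv_4=(0,a_{-e}),\\
\lambda_1=\overline{\lambda_2}=\lambda(kt),\qquad
\lambda_3=\overline{\lambda_4}=\lambda(Kt).
\end{gather*}
By \eqref{e.phase}, the matrix $\widetilde R=\sum_j\lambda_j\bv_j\bv_j^*$ differs
from $R(z)$ by $O((kt)^{-3/2})$, and both matrices are $O((kt)^{-1/2})$. Since
$B_4$ is a homogeneous quartic,
\begin{equation}\label{e.err}
B_4(R(z))=B_4(\widetilde R)+O((kt)^{-3}).
\end{equation}
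Regard the real tensor $T_{i_1\dots i_4}$ as a symmetric $4$-linear form $T$ on
$\mathbb C^6$, and define coefficients $c_m$ by
\[
\Phi_4(\zeta_1\bv_1+\dots+\zeta_4\bv_4)=\sum_{|m|=4}c_m\zeta^m .
\]
There are $4!/m!$ quadruples $(j_1,\dots,j_4)$ in which each index $j$ occurs
$m_j$ times. For each of them, $T(\bv_{j_1},\dots,\bv_{j_4})=m!\,c_m$.
Substituting $\widetilde R$ in \eqref{e.B} therefore yields
\begin{equation}\label{e.diag}
B_4(\widetilde R)=\frac1{4!}\sum_{j_1,\dots,j_4}\lambda_{j_1}\cdots\lambda_{j_4}
\,|T(\bv_{j_1},\dots,\bv_{j_4})|^2=\sum_{|m|=4}m!\,|c_m|^2\lambda^m ,
\end{equation}
where $\lambda^m=\prod_j\lambda_j^{m_j}$.

The vector $\sum_j\zeta_j\bv_j$ has the form $(u,\alpha e,v,\beta e)$, with
\[
u=\zeta_1+\zeta_2,\quad\alpha=i\sqrt2(\zeta_1-\zeta_2),\quad
v=\zeta_3+\zeta_4,\quad\beta=i\sqrt2(\zeta_3-\zeta_4).
\]
Formula \eqref{e.Phi4} is a polynomial identity, so it holds for complex
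arguments. Put $P=\zeta_1\zeta_2+\zeta_3\zeta_4$ and
$Q=\zeta_1^2+\zeta_2^2+\zeta_3^2+\zeta_4^2$. Then $w=2P+Q$ and $s=4P-2Q$, and
\eqref{e.Phi4} becomes
\begin{equation}\label{e.quartic}
64\pi\sum_{|m|=4}c_m\zeta^m=5Q^2+12PQ-12P^2 .
\end{equation}
In particular, the $c_m$ do not depend on $e$.

\paragraph{Step 3.} We now select the terms that contribute. As a function of
$t$, $\lambda^m$ equals $t^{-2}e^{i\vartheta_mt}$ times a constant of modulus at
most $k^{-2}$, where
\[
\vartheta_m=(m_1-m_2)k+(m_3-m_4)K .
\]
In every monomial of \eqref{e.quartic}, both $m_1-m_2$ and $m_3-m_4$ are even.
Hence $|\vartheta_m|\ge2k$, unless these two differences both vanish or have
opposite signs. As $|m|=4$, the exceptions are the following five indices.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
m&(2,2,0,0)&(0,0,2,2)&(1,1,1,1)&(0,2,2,0),\ (2,0,0,2)\\
\hline
64\pi c_m&-2&-2&-24&10\\
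m!\,|64\pi c_m|^2&16&16&576&400\\
(2\pi kKt)^2\lambda^m&K^2&k^2&kK&kKe^{\pm2i(K-k)t}\\
\hline
\end{array}
\]
We integrate \eqref{e.err} and \eqref{e.diag} against $(kK)^2\,2\pi t\,dt$ over
$[1/k,1]$. The error in \eqref{e.err} contributes $O(K^2)$. By \eqref{e.osc}, so
does every $m$ outside the table. Since
$16\cdot2\pi/((64\pi)^2(2\pi)^2)=1/512\pi^3$, we obtain, with $\kappa:=K-k$,
\begin{equation}\label{e.radial}
\int_{1/k\le|z|\le1}H(z)\,dz=\frac1{512\pi^3}\int_{1/k}^1
\big(K^2+k^2+36kK+50kK\cos2\kappa t\big)\frac{dt}t+O(K^2).
\end{equation}

\paragraph{Step 4.} It remains to evaluate this integral. The first term gives
$K^2\ln k$. In the other three we may lower the endpoint $1/k$ to $1/K$, at a
cost of $O(kK\ln(K/k))=O(K^2)$. The second and third terms then give
$(k^2+36kK)\ln K$.

For the last term, split the integral at $\tau=1/(1+\kappa)\in[1/K,1]$. On
$[1/K,\tau]$, replacing the cosine by $1$ changes the integral by at most
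$\int_0^\tau2\kappa^2t\,dt\le1$. The integral over $[\tau,1]$ is bounded by
$\ln2$ if $\kappa\le1$, and by $2$ if $\kappa>1$, by \eqref{e.osc}. Thus
\[
kK\int_{1/K}^1\cos(2\kappa t)\frac{dt}t=kK\ln\frac K{1+\kappa}+O(K^2)
=K^2\ln\frac K{1+\kappa}+O(K^2).
\]
The last equality holds because $0\le\kappa\ln(K/(1+\kappa))\le K$. Comparing
with \eqref{e.C}, we see that \eqref{e.radial} equals $C(k,K)K^2\ln K+O(K^2)$.
Together with \eqref{e.annulus}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.var}]
Lemmas \ref{l.kernel} and \ref{l.coef} with $l=0$ give the mean. By
orthogonality, $\Var\N=\Var\N[4]+\Var(\N-\N[4])$. So both variance formulas
follow from Lemma \ref{l.four} with $\D'=\D$ and Lemma \ref{l.dom}. Finally,
$C(k_n,K_n)\to C_\infty>0$ and $\ln K_n\to\infty$, which gives \eqref{e.lim}.
\end{proof}

\section{Convergences in distribution}\label{s.clt}

\subsection{Univariate Central Limit Theorem}

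\begin{proof}[Proof of Theorem \ref{t.clt}]
The proof has two steps.

\paragraph{Step 1.} Let $\chi:=\Var(\N-\N[4])/\Var\N[4]$. By Lemma \ref{l.dom},
$\chi\lesssim\varepsilon^2$. Orthogonality gives
\[
\Corr(\N,\N[4])=(1+\chi)^{-1/2}\ge\frac1{1+\sqrt\chi},\qquad
\|Y-Y_4\|_{L^2}^2=2-2(1+\chi)^{-1/2}\le\chi .
\]
These are the first two claims.

\paragraph{Step 2.} Let $j\in\{1,2,3\}$. By \eqref{e.kernel},
$\|h_4\otimes_jh_4\|^2$ is $(kK)^4$ times a fixed linear combination of integrals
over $(x,y,x',y')\in\D^4$. Each integrand is a product of eight entries of $R$.
There are $j$ of them at each of $x-y$ and $x'-y'$, and $4-j$ at each of $x-x'$
and $y-y'$. By \eqref{e.decay},
\[
\|h_4\otimes_jh_4\|^2\lesssim K^4\int_{\D^4}U^jV^{4-j},
\]
where
\[
U:=(|x-y|\,|x'-y'|)^{-1/2},\qquad V:=(|x-x'|\,|y-y'|)^{-1/2}.
\]
We have $U^jV^{4-j}\le UV^3+U^3V$, and these two terms have the same integral,
as one sees by exchanging $y$ and $x'$. Using $U\le|x-y|^{-1}+|x'-y'|^{-1}$ and
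symmetry again,
\[
\int_{\D^4}UV^3\le2\int_{\D^4}
\frac{dx'\,dy'\,dy\,dx}{|x-x'|^{3/2}\,|y-y'|^{3/2}\,|x-y|}\lesssim\diam(\D)^4 .
\]
For the last bound, integrate in the order written and use
$\int_{\D}|x-y|^{-a}dy\lesssim\diam(\D)^{2-a}$ for $a=1,\frac32$ and $x\in\D$.

Thus $\|h_4\otimes_jh_4\|\lesssim K^2\diam(\D)^2$, and fact (iii) gives
$W_1(Y_4,Z)\lesssim\varepsilon^2$. Since also $W_1(Y_4,Z)\le2$, we get
$W_1(Y_4,Z)\lesssim\min(\varepsilon,\varepsilon^2)$. Finally,
$W_1(Y,Z)\le\|Y-Y_4\|_{L^2}+W_1(Y_4,Z)\lesssim\varepsilon$.
\end{proof}

\subsection{Multivariate Central Limit Theorem}

\begin{proof}[Proof of Corollary \ref{c.multi}]
Since $C(k,K)\ln K\to\infty$, Lemma \ref{l.dom} allows us to replace each
$\N(\D_i)-\E\N(\D_i)$ by $\N(\D_i)[4]$. After normalisation, the covariances of
these variables converge to $\area(\D_i\cap\D_j)$ by Lemma \ref{l.four}. Each of
them is asymptotically Gaussian by Theorem \ref{t.clt}. For vectors of multiple
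integrals of fixed orders with convergent covariances, componentwise convergence
to Gaussian laws implies joint convergence to a Gaussian vector. This is the
Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP12}, and it completes the proof.
\end{proof}

\end{document}
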